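# Permanent Cohabitation of Chimera and Bump States and a Sharp Memory Threshold in Leaky Integrate-and-Fire Networks with Bistable Plasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Provata, Almirantis and Li indicate that bistable plasticity lets chimera-like and bump-like domains share one ring of leaky Integrate-and-Fire neurons, at positions inherited from the initial weights. We prove that such cohabitation can last forever, and we find the threshold beyond which it cannot. For every coupling range $R$ and arbitrarily large ring size $N$, we construct open sets of parameters and initial conditions on which synchronous domains, disordered domains of lower frequency, silent domains and confined bumps coexist for all time. At the exact parameters of the simulations, we prove that a tonically firing domain can coexist with a sparsely firing one, with an explicit gap between their rates. Finally, let $s$ be the coupling between weights and $2h$ the distance between their stable values. On large rings with a small fixed ratio $R/N$, domains survive with positive probability if $s<h^2$ and are almost surely erased if $s>h^2$. Erasure already occurs when $R$ exceeds a constant multiple of $\sqrt N$.

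**Keywords:** synchronization; bistable plasticity; chimera states; bump states; memory; confinement; leaky Integrate-and-Fire model.

## 1 Introduction

Rings of identical oscillators can split into domains with different behavior. In chimera states coherent and incoherent domains alternate [1], while in bump states activity is localized on a quiet background [2]. In nonlocally coupled leaky Integrate-and-Fire (LIF) networks, simulations show the former under inhibitory coupling and the latter under excitatory coupling [3].

Provata, Almirantis and Li [4] let the weights of such a network follow a bistable rule. Their main finding is that both kinds of state then appear on the same ring. They also report that the domains stay in place, that their arrangement recalls the initial weights, and that the structure disappears at large coupling range. This evidence is numerical, as it is in the later studies of Hebb–Oja plasticity [5]. Finite runs cannot establish permanence, and chimeras on finite rings can be long transients [6].

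Analytical results concern other models. Weak chimeras, in which some but not all oscillators share a frequency, have been constructed for phase oscillators [7]. Adaptive chimeras with product-form weights are analyzed in [8], and bumps and waves of synaptically coupled LIF neurons in [9]. A chimera in two LIF populations locked at ratio 2:1 is described in [10]. We know of no proof of cohabitation for the model of [4].

More is known about the weight equation, which is a nonlocal Allen–Cahn lattice. Weak coupling pins its patterns [11]. On the continuous line, fronts are robustly pinned when the coupling is below the largest slope of the nonlinearity [12], and this is the origin of our value $s=h^2$. A lattice can pin fronts that the continuum does not, so erasure on a finite ring does not follow from [12]. For nearest-neighbor lattices, annihilation of layers was recently proved when their interaction is at least a power of the small parameter [13]. The interactions treated here may be exponentially small in $R$.

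The present study has three main results.

- Cohabitation, confinement and memory hold for all time on open sets of parameters and initial data, for every $R$ (Theorem 4).
- At the parameters of [4], tonic and sparse domains can coexist, with explicit bounds valid for almost all initial potentials (Corollary 3).
- The value $s=h^2$ is the sharp threshold for permanent memory at large coupling range (Theorem 5).

Section 2 introduces the model. Sections 3 and 4 treat inhibitory and excitatory domains separately, and Sec. 5 proves their cohabitation. Section 6 examines the coupling range. The Conclusions list what remains open, and two appendices contain technical lemmas.

## 2 The model

### 2.1 The single neuron

As in [4] we take $\mu=1$ and $u_{\rm rest}=0$. We write $u_{\rm th}=1-\delta$, with $0<\delta<1$, and use the variable $v=1-u$. An uncoupled neuron obeys $\dot v=-v$ and is reset to $1$ on reaching $\delta$. Its period is $T_s=\ln(1/\delta)$.

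### 2.2 The adaptive ring

On a ring of $N\ge 2R+1$ nodes, distinct nodes are linked if their distance is at most $R$. Let $\bar z_i$ be the mean of $z$ over the $2R$ nodes linked to $i$. The model of [4], with its value $c_\sigma=-1$, is

$$\dot v_i=-v_i+\sigma_i(\bar v_i-v_i),\qquad v_i\to1\ \text{ on reaching }\delta, \tag{1}$$

$$\dot\sigma_i=-(\sigma_i-\sigma_l)(\sigma_i-\sigma_c)(\sigma_i-\sigma_h)+s(\bar\sigma_i-\sigma_i). \tag{2}$$

We assume $s>0$, $\sigma_l\ge-1$ and $\sigma_i(0)\ge-1$, so that $\sigma_i\ge-1$ at all times. Then $\dot v_i\le-\delta$ at $v_i=1$, and $v$ stays in $(\delta,1]^N$. Speeds are bounded, so spikes do not accumulate.

The figures of [4] use a balanced cubic, $\sigma_h-\sigma_c=\sigma_c-\sigma_l=h$. In that case, with $\sigma_i=\sigma_c+hy_i$ and $d=s/h^2$, Eq. (2) becomes

$$h^{-2}\dot y_i=d\,\bar y_i-g(y_i),\qquad g(y)=y^3+(d-1)y. \tag{3}$$

This system is cooperative, so it obeys the comparison principle.

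### 2.3 Measures of activity

An *arc* is a proper subset of consecutive nodes. Let $Q_i(t)$ count the spikes of neuron $i$ up to time $t$. The mean firing rate of an arc $J$ is

$$f_J(t)=\frac1{t|J|}\sum_{i\in J}Q_i(t).$$

The *depth* of a set $I$ in an arc $E$ is $\lceil \operatorname{dist}(I,E^c)/R\rceil$. It is zero if $I\not\subset E$.

A *window* is an arc $I_k=\{k,\dots,k+R\}$. Any two nodes of a window are linked. We write $x_i=u_{\rm th}-u_i=v_i-\delta$ for the distance to threshold, and $m_k$ for its mean over $I_k$.

## 3 Tonic firing in the inhibitory domains

**Proposition 1.** *Suppose that $-b_+\le\sigma_i\le-b_-\le0$ on an arc $J$ during $[0,t]$, with $b_+<1$. Then no neuron of $J$ goes without a spike for longer than*

$$\frac1{1-b_+}\ln\frac{1-b_++b_+\delta}{\delta}.$$

*If $|J|=\nu(R+1)$ with $\nu\ge1$, then*

$$f_J(t)\ge\frac1{T_s}\Big(1-b_++b_--\frac{b_-}{2\nu}\Big)-\frac1t. \tag{4}$$

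*Proof.* Since $\bar v_i\ge\delta$, we have $\dot v_i\le-v_i+b_+(v_i-\delta)$. Integration gives the first claim.

Between spikes, $-\dot v_i/v_i\ge1-b_++b_-\bar v_i/v_i$. The arc contains at least $R|J|-R(R+1)/2$ linked pairs, and $v_i/v_j+v_j/v_i\ge2$ for each of them. Hence

$$\sum_{i\in J}\bar v_i/v_i\ge|J|-(R+1)/2.$$

Each spike raises $\ln v_i\in(-T_s,0]$ by $T_s$, so integrating in time gives (4). ∎

## 4 Sparse firing in the excitatory domains

An excitatory neuron can fire only when its neighbors are, on average, close to threshold. This produces the subthreshold background of a bump-like state.

**Theorem 2.** *Fix the initial weights, and suppose that $0\le a_-\le\sigma_i\le a_+$ on an arc $E$ during $[0,t]$.*

*(a) Let $\theta_0=a_+/(1+a_+)$, and let $q_0$ be an integer with $\theta_0^{q_0}\le\delta/2$. If $|E|\ge2q_0R$, some neuron of $E$ fires in every subinterval of $[0,t]$ of length $\ln(2/\delta)$.*

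*(b) Suppose that $a_->0$ and $\gamma=1+a_--a_+>0$. Put*

$$\theta=\frac{a_+}{1+a_-},\qquad m^*=\frac{2R\delta/a_-+u_{\rm th}}{R+1}.$$

*For almost all initial potentials, every window $I_k$ of depth $q$ in $E$ satisfies*

$$m_k(t)<\max(m^*,\theta^q)+e^{-\gamma t}. \tag{5}$$

*If $J$ consists of $\nu$ consecutive disjoint windows, each with $\theta^q\le m^*$, then also*

$$f_J(t)\le\frac1{u_{\rm th}}\Big[\delta+m^*\Big(1+a_+-a_-+\frac{a_-}\nu\Big)\Big]+O(1/t). \tag{6}$$

*Proof.* (a) Suppose that $E$ has no spike after time $t_0$, and let $q(i)$ be the depth of node $i$. The function $\theta_0^{q(i)}+e^{-(t-t_0)}$ is a supersolution of (1) on $E$, because $\sigma_i\le(1+\sigma_i)\theta_0$. It is at least $1$ outside $E$ and at time $t_0$, so it bounds $v_i$. A middle node has $q(i)\ge q_0$, and therefore reaches $\delta$ by time $t_0+\ln(2/\delta)$.

(b) By Lemma A of Appendix A, we may assume that no two spikes are simultaneous. Between spikes,

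$$\dot x_i=-\delta-(1+\sigma_i)x_i+\sigma_i\bar x_i. \tag{7}$$

Just before a spike of $i\in E$ we have $x_i=0$ and $\dot x_i\le0$, so $\bar x_i\le\delta/a_-$. The reset adds $u_{\rm th}$ to $x_i$. Thus every window containing $i$ has $m_k\le m^*$ just after the spike.

Between spikes, a window inside $E$ obeys

$$\dot m_k\le-\delta-(1+a_-)m_k+a_+\bar m_k .$$

Call the right side of (5) $B_k$. Shifting a window by at most $R$ lowers its depth by at most one, so

$$\dot B_k\ge-(1+a_-)B_k+a_+\bar B_k .$$

Inequality (5) holds initially, and at all times for windows of depth zero. It cannot first fail at a spike of the window, since then $m_k\le m^*$. It cannot first fail by continuous contact, since there $\dot m_k\le\dot B_k-\delta$ from the left. This proves (5).

A node within distance $R$ of one end of $J$ has at most half of its links beyond that end. Hence $\sum_J\bar x_i$ is at least $\sum_Jx_i$ minus half the sums of $x$ over the first and last windows. Sum (7) over $J$, integrate in time and use (5). Since each spike adds $u_{\rm th}$, this gives (6). ∎

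## 5 Cohabitation of chimeras and bumps

### 5.1 The parameters of the simulations

Figure 3 of [4] uses $N=1024$, $R=40$, $\delta=0.02$, $s=0.9$ and $(\sigma_l,\sigma_c,\sigma_h)=(-0.7,0,0.7)$.

**Corollary 3.** *At these parameters Eq. (2) has an equilibrium that is positive on one half of the ring and negative on the other. With these weights, the following hold for almost all initial potentials.*

- *Every neuron of the negative half fires at least once per $9.2$ time units. The central $82$ neurons have mean rate above $0.20$ for all large $t$.*
- *The positive half produces a spike at least once per $4.7$ time units. Its central $82$ neurons have mean rate below $0.14$ for all large $t$.*
- *At every sufficiently late time, any $41$ consecutive neurons among these last $82$ are on average within $0.083$ of threshold. At most six of them have $u_i\le u_{\rm th}/2$.*

*Proof.* Here $d=90/49$. Restrict (3) to sequences with $y_{1-i}=-y_i$. The resulting system on $\{1,\dots,512\}$ is cooperative, since for $i\ne j$ in this set the mirror image of $j$ is farther from $i$ than $j$ is. Put

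$$z_i=0.96\sin\big(\kappa\min\{i-\tfrac12,\ 512.5-i,\ 128\}\big),\qquad \kappa=\pi/256,$$

and extend $z$ as an odd sequence. For each $1\le i\le512$ there is a sinusoid of amplitude $0.96$ and wavenumber $\kappa$ that equals $z$ at $i$ and does not exceed $z$ on the linked nodes. Therefore

$$\bar z_i\ge z_i\,\frac1R\sum_{j=1}^R\cos\kappa j\ge\Big(1-\frac{\kappa^2(R+1)(2R+1)}{12}\Big)z_i\ge(1-0.042)z_i .$$

Since $0.96^2+0.042d<1$, $z$ is a subsolution. The solution starting from $z$ increases to an equilibrium with $z_i\le y_i<1$.

Thus $0<|\sigma_i|<0.7$ everywhere, and $|\sigma_i|>0.67$ on the central $256$ nodes of each half. Apply Proposition 1, and apply Theorem 2(a) to the positive half with $q_0=6$. In Theorem 2(b), take $E$ to be its central $256$ nodes, $a_-=0.67$ and $a_+=0.7$. Then $\theta^3<m^*<0.0822$, and the central $82$ nodes have depth $3$. With $\nu=2$, the limiting bounds in (4) and (6) are $0.205\ldots$ and $0.134\ldots$. Finally, $41\times0.083<7\times0.49$. ∎

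The inequalities on the weights are strict. Up to any prescribed finite time, they and the estimates (4)–(6) therefore hold for an open set of initial weights.

### 5.2 Permanent cohabitation on open sets

We now obtain all the features of both states, robustly and for infinite time. Fix integers $R\ge1$, $L\ge2R+1$ and $k\ge1$.

A *block* is an arc of $L+2R$ nodes. Its middle $L$ nodes form the *core* $C$, and the other $2R$ form the *flanks* $F$. Fix any partition of $F$ into $n\ge2$ nonempty *classes*.

A *layout* places one or more blocks on a ring, separated by *gaps* of at least $R$ nodes, and selects a cyclic order of the classes in each block. The *collars* are the gap nodes within distance $kR$ of a block.

**Theorem 4.** *For every $\eta>0$ there is a nonempty open set of parameters $(\delta,\sigma_l,\sigma_c,\sigma_h,s)$ with the following property. For every $N$ and every layout, there is a nonempty open set of initial potentials and weights on which, for all time:*

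1. *The weights are negative on the blocks and positive on the gaps.*
2. *Each block fires only in an infinite sequence of volleys, shorter than $\eta$ and more than $1/\eta$ apart. Every core neuron fires exactly once per volley.*
3. *In each volley the neurons of exactly one class fire, once each. The classes take turns in the selected order.*
4. *No collar neuron ever fires.*
5. *Every gap longer than a constant independent of $N$ produces a spike in each time interval of length $\ln(2/\delta)$.*

Each block is thus a chimera-like domain. Its core is synchronous, and its flanks fire at $1/n$ of the core frequency, which is the frequency criterion of [7]. The partition is arbitrary, so the flank phases can be any spatially disordered sequence, as in the chimeras of [14]. For $n=2R$, no two flank neurons of a block ever fire in the same volley.

Each long gap holds a bump between two silent collars. The number of layouts grows exponentially with $N$, and the same parameters store all of them.

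*Proof.* **Step 1: the waiting times.** For a class $S$, consider the linear problem

$$W'=W-\overline W\ \text{ on }C,\qquad W=\mathbf 1_S\ \text{ on }F,\qquad W(0)=1\ \text{ on }C. \tag{8}$$

Let $K_C$ be the averaging matrix restricted to $C$. It is symmetric, nonnegative and irreducible, and some row sums are below $1$. So $I-K_C$ is positive definite, and its lowest eigenvalue is simple, with a positive eigenvector $\phi$.

We have $W'(\tau)=e^{\tau(I-K_C)}r$, where $r=\overline{\mathbf 1_{F\setminus S}}\ge0$ on $C$. The vector $r$ is nonzero, but it vanishes at a middle node because $L\ge2R+1$. It is therefore not a multiple of $\phi$. Its fastest growing spectral component is orthogonal to $\phi$ and has a negative entry. Hence $\min_CW$ has a first zero $\tau_S\in(0,\infty)$.

Since $\langle W,\phi\rangle$ increases, $W(\tau_S)$ is not identically zero on $C$. Some zero node is thus linked to a positive one, and there $W'<0$. So $\min_CW<0$ immediately after $\tau_S$.

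**Step 2: parameters and weights.** Put

$$\Pi=\sum_S\tau_S,\qquad \tau_*=\min_S\tau_S,\qquad \varepsilon=\frac{\tau_*}{8n}.$$

For small $b>0$ define

$$d=e^{-(\Pi-\tau_*/2)/b},\quad a=d^{3/2},\quad \xi=e^{-\tau_*/(4b)},\quad\omega=\sqrt\xi,\quad \rho_q=\frac{d^2}4\Big(\frac a{8R}\Big)^q .$$

Take the balanced cubic with $\sigma_l=-b$ and $\sigma_h=a$. Take $s=dh^2$ and any $\delta<\rho_k$. Below, $O(\cdot)$ and $o(\cdot)$ refer to $b\to0$, uniformly in $\delta$, $N$, the layout and the state.

Let $z=1+y$ on the cores and $z=1-y$ elsewhere. Consider the box

$$|z_i|<d\ \text{ on cores},\qquad \frac d{4R}<z_i<d\ \text{ on flanks},\qquad |z_i|<d^2\ \text{ on gaps}.$$

On its closure, Eq. (3) reads

$$h^{-2}\dot z_i=-(2+O(d))z_i+d\,\zeta_i,$$

where $\zeta=1+\bar y$ on the cores and $\zeta=1-\bar y$ elsewhere.

- A core node has at most $R$ links outside the core, so $|\zeta_i|\le1+O(d)$.
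- A flank node has between $1$ and $R$ links to the core, so $1/R-O(d)\le\zeta_i\le1+O(d)$.
- A gap node has no link to a core, so $|\zeta_i|\le d$.

The field therefore points strictly inward on every face, and the box is invariant. Since $a=o(bd)$, the weights in the box satisfy

$$|\sigma_i+b|\le bd\ \text{ on cores},\qquad -bd\le\sigma_i\le-\frac{bd}{9R}\ \text{ on flanks},\qquad \frac a2\le\sigma_i\le2a\ \text{ on gaps}. \tag{9}$$

The inward margin does not depend on $N$. So the same box of weights stays invariant under small changes of $(\sigma_l,\sigma_c,\sigma_h,s)$. The rest of the proof uses only (9) and $\delta<\rho_k$, which makes the parameter set open.

**Step 3: the cycle.** Fix a block and list its classes in the selected order as $S_p$, $p\in\mathbb Z_n$. Write $\tau_p=\tau_{S_p}$ and $A_{p,j}=\tau_{p-j}+\dots+\tau_{p-1}$, with $A_{p,0}=0$. *Layer* $q$ consists of the nodes of the adjacent gaps whose distance to the block lies in $((q-1)R,qR]$.

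We say that the block is in *state $p$* if

- $v_i>1-2\omega$ on $C\cup S_p$;
- $|b\ln(1/v_i)-A_{p,j}|<j\varepsilon$ on $S_{p-j}$, for $1\le j\le n-1$;
- $\rho_1<v_i<2a$ on layer 1.

We show that state $p$ at time $0$ leads to state $p+1$, whatever the rest of the ring does.

*The wait.* Let $t_1$ be the smaller of $(\tau_p+\varepsilon)/b$ and the first spike time in the block or in layer 1. Because $\tau_p\le\Pi-\tau_*$, we have $e^t\le1/d$ on $[0,t_1)$. The variables $w=e^tv$ obey

$$\dot w_i=\sigma_i(\bar w_i-w_i).$$

On layer 1, $\dot v_i\le-v_i+2a$, so $v_i<2a$ and $w_i\le2\sqrt d$. On the block, $\dot w_i\le2bw_i$, so $w_i=O(1)$.

On the flanks it follows that $\dot w_i=O(bd)$, so $w_i$ changes by $O(d)$. Since $A_{p,j}\le\Pi-\tau_*$, we also have $w_i(0)\ge d\,e^{3\tau_*/(8b)}$. Therefore

$$w_i(t)=(1+o(1))\,w_i(0)\quad\text{and}\quad v_i(t)\ge d^2>\delta\qquad(i\in F). \tag{10}$$

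Every node of layer 1 is linked to a flank node. It thus obeys

$$\dot v_i\ge-2v_i+\frac{ad^2}{4R}=-2(v_i-4\rho_1), \tag{11}$$

and stays above $\rho_1>\delta$. So only a core neuron can fire at $t_1$.

In the time $\tau=bt$, the coefficients, boundary values and initial values of the core equation differ from those of (8), with $S=S_p$, by $o(1)$. Gronwall's inequality gives $w(t)=W(bt)+o(1)$ on $C$. The threshold for $w$ is $\delta e^t=o(1)$. By Step 1, a core neuron does fire at $t_1$, and $bt_1=\tau_p+o(1)$.

By (10), just before $t_1$,

$$\big|b\ln(1/v_i)-A_{p,j}-\tau_p\big|\le j\varepsilon+o(1)<\tau_*/8\qquad(i\in S_{p-j},\ 0\le j\le n-1). \tag{12}$$

The sum $A_{p,j}+\tau_p$ equals $\Pi$ for $j=n-1$, which is the class $S_{p+1}$. For the other classes it is at most $\Pi-\tau_*$. At this moment we therefore have

$$v_i\le\xi\ \text{ on }C,\qquad v_i\le d\xi\ \text{ on }S_{p+1},\qquad v_i\ge d/\xi\ \text{ on }F\setminus S_{p+1}.$$

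By (11), also $v_i\ge3\rho_1$ on layer 1.

*The volley.* Consider the interval $[t_1,t_1+\omega]$. On the block,

$$-1\le\dot v_i\le-|\sigma_i|\bar v_i .$$

A neuron that fires keeps $v_i\ge1-\omega\ge1/2$ until the end of the interval, so it does not fire again. Meanwhile each of its neighbors has $\bar v\ge1/(4R)$.

A core neuron linked to a fired one therefore fires within time $8R\xi/b$, unless it has already done so. The whole core fires within $8RL\xi/b$. Each neuron of $S_{p+1}$ is linked to the core and fires within a further $36R^2\xi/b$. The total is less than $\omega$ for small $b$.

The other flank neurons obey $|\dot v_i|\le v_i+bd\le2v_i$ as long as $v_i\ge d$. Their values change by a factor $1+o(1)$, and they do not fire. On layer 1, $-2v_i\le\dot v_i\le-v_i+2a$, so $\rho_1<v_i<2a$ persists. By (12) and the identity $A_{p+1,j+1}=A_{p,j}+\tau_p$, the block is in state $p+1$ at time $t_1+\omega$.

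**Step 4: conclusion.** Start with the weights in the box, every block in state $0$, and $v_i>\rho_q$ on layer $q$ for $2\le q\le k$. These conditions define a nonempty open set. For small $b$, Eq. (9) and induction on Step 3 give claims 1–3, and they keep layer 1 above $\rho_1$.

Each node of layer $q$ is linked to layer $q-1$. If that layer stays above $\rho_{q-1}$, the node obeys $\dot v_i\ge-2(v_i-\rho_q)$. By induction on $q$, all collar nodes stay above $\rho_k>\delta$, which is claim 4. Claim 5 is Theorem 2(a). ∎

## 6 The coupling range and the threshold for memory

Theorem 4 uses a very small $s$. We now ask, for the balanced cubic, how large $s$ can be before the domains of the weights are lost.

**Theorem 5.** *Let $d=s/h^2$.*

*(a) Let $d<1$ and $\eta>0$. There is $\ell=\ell(d,\eta)$ such that the following holds for all $R\ge2(1-d)^{-3/2}$. Divide the ring into arcs of at least $\ell R$ nodes, with alternating signs $\chi_i=\pm1$. Then Eq. (3) has a nonempty open forward-invariant set on which $\chi_iy_i>0$ for all $i$, and $|y_i-\chi_i|<\eta$ farther than $\ell R/2$ from the ends of the arcs.*

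*(b) Let $d>1$. There is $c=c(d)>0$ such that, whenever $N\le cR^2$, every nonconstant equilibrium of Eq. (3) is linearly unstable. For almost every initial condition, the weights then converge all to $\sigma_l$ or all to $\sigma_h$.*

*Proof of (a).* Put $\alpha=\sqrt{1-d}$. The function $g$ maps $[\alpha,1]$ onto $[0,d]$. It is convex there, with $g'\ge2\alpha^2$. Let $g^{-1}$ denote the inverse of this branch.

*A single wall.* On $\mathbb Z$, consider the nondecreasing sequences with $\Phi_{1-i}=-\Phi_i$ and $\alpha\le\Phi_i\le1$ for $i\ge1$. They form a compact convex set in the product topology. The map $\Phi_i\mapsto g^{-1}(d\bar\Phi_i)$ for $i\ge1$, extended oddly, is continuous and preserves this set. The Schauder–Tychonoff theorem gives a solution of $g(\Phi)=d\bar\Phi$.

Let $\beta_0=\alpha$ and $\beta_{j+1}=g^{-1}(d\beta_j)$, so that $\beta_j\uparrow1$. By induction, $\Phi_i\ge\beta_j$ for $i>jR$. Thus $\Phi_i\to1$ as $i/R\to\infty$, uniformly in $R$.

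*A barrier.* Let $\mathcal Lz=g'(\Phi)z-d\bar z$ and $e_i=\Phi_i-\Phi_{i-1}$. Then $\sum e_i=2$ and $e_1\ge2\alpha$. By convexity,

$$g'(\Phi_i)e_i\ge d\bar e_i\ge2\alpha^2e_i\qquad(i\ge2). \tag{13}$$

Define $\psi_1=\alpha^{-2}$, $\psi_i=Re_i$ for $i\ge2$, and $\psi_{1-i}=\psi_i$. By (13), $0\le\psi\le\alpha^{-2}$, and $\psi_i\to0$ as $i/R\to\infty$, uniformly in $R$.

The assumption on $R$ says that $2\alpha^{-2}\le R\alpha$. There are three cases.

- For $i=1$: since $\sum\psi_j=R(2-e_1)+2\alpha^{-2}\le2R$, we get $(\mathcal L\psi)_1\ge2-d$.
- For $2\le i\le R+1$: since $\psi_j=Re_{j+1}$ for $j\le-1$,
$$\bar\psi_i\le R\bar e_i-\frac{Re_1-2\alpha^{-2}}{2R}\le R\bar e_i-\frac\alpha2 .$$
So (13) gives $(\mathcal L\psi)_i\ge d\alpha/2$.
- For $i>R+1$: here $\bar\psi_i=R\bar e_i$, so $(\mathcal L\psi)_i\ge0$.

Moreover, $\mathcal L|\Phi|\ge-d$ everywhere, and $(\mathcal L|\Phi|)_i=2\Phi_i^3\ge2\alpha^3$ for $i>R$. The positive sequence $\Psi=\psi+\frac\alpha4|\Phi|$ therefore satisfies

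$$\mathcal L\Psi\ge\min(d\alpha/4,\ \alpha^4/2)\quad\text{on }\mathbb Z .$$

At $y=\Phi\mp\epsilon\Psi$, the right side of (3) is $\pm\epsilon\mathcal L\Psi+O(\epsilon^2)$. For a small $\epsilon<\eta$, independent of $R$, these are a strict subsolution and a strict supersolution with a uniform margin. Both have the signs of $\Phi$.

*Gluing.* Beyond distance $\ell_0R$ from the wall, replace $\Phi$ and $\Psi$ by their limits $\pm1$ and $\alpha/4$. For a large $\ell_0$, independent of $R$, both inequalities remain strict. Take $\ell=2\ell_0+2$, and place a translated or reflected copy at each junction of two arcs. No node is linked to the nonconstant parts of two copies, so the inequalities hold on the ring. The open box between the two glued profiles is the required set. ∎

*Proof of (b).* We adapt the classical use of the spatial derivative as a test function [15]. The lattice has no exact derivative, and Lemma B of Appendix B supplies a substitute with an exponentially small error. Since $2R<N\le cR^2$ forces $R>2/c$, we may assume that $R$ is large.

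Let $y$ be a nonconstant equilibrium. Evaluating the equation at its extrema gives

$$-1\le\min y\le0\le\max y\le1.$$

The linearization $\mathcal Jz=d\bar z-g'(y)z$ is symmetric. Suppose that its largest eigenvalue $\Lambda$ is at most $0$. Then $\langle1,\mathcal J1\rangle=\sum(1-3y_i^2)\le0$, so $\max y-\min y\ge1/\sqrt3$.

Take $z$, $\psi=Dz$ and $r=\lfloor R/(20M)\rfloor$ from Lemma B. The oscillation of $z$ exceeds $1/2$, so $\max\psi\ge1/(2N)$ and $\min\psi<0$. The lemma also gives

$$|\langle\psi,\mathcal J\psi\rangle|\le N2^{-r}. \tag{14}$$

Let $\phi>0$ be the eigenvector of $\Lambda$, with $\max\phi=1$. From $d\bar\phi=(g'(y)+\Lambda)\phi\le(d+2)\phi$ we get $\phi\ge\bar\phi/3$.

Starting next to the maximum of $\phi$, cover the ring by consecutive groups of $\lceil R/2\rceil$ nodes. On the first group, $\phi\ge1/(6R)$. Adjacent groups are completely linked, so the minimum falls by a factor of at most $12$ from one group to the next. Hence

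$$\min\phi\ge\frac{12^{-2N/R}}{6R}.$$

The ratio $\psi/\phi$ takes a negative value and a value of at least $1/(2N)$. So it changes by at least $1/(2N^2)$ between some two consecutive nodes. The ground-state identity now gives

$$-\langle\psi,\mathcal J\psi\rangle=-\Lambda\sum_i\psi_i^2+\frac d{2R}\sum_{\text{links }\{i,j\}}\phi_i\phi_j\Big(\frac{\psi_i}{\phi_i}-\frac{\psi_j}{\phi_j}\Big)^2\ge\frac{12^{-4N/R}}{288R^3N^4}.$$

Together with (14), this yields $2^r\le288R^3N^5\,12^{4N/R}$. Choose $c\le1$ with $4c\ln12\le(\ln2)/(40M)$. Then

$$2^{R/(40M)}\le576R^{13},$$

which is false for large $R$. After decreasing $c$, we conclude that $\Lambda>0$.

Equation (3) is the gradient flow of a coercive polynomial. By Łojasiewicz's theorem, every bounded orbit of an analytic gradient flow converges to one equilibrium [16]. By the center-stable manifold theorem [17], the orbits that remain in a small neighborhood of a linearly unstable equilibrium lie in a submanifold of positive codimension. Countably many such neighborhoods cover the unstable equilibria. Taking preimages at integer times shows that the orbits converging to these equilibria form a null set. Since $y=0$ is also unstable, almost every orbit tends to $y=1$ or $y=-1$. ∎

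Consider the fixed points $(-0.7,0,0.7)$ and the uniformly random initial weights of [4], on rings with $\sqrt N\ll R\ll N$. By Theorem 5, excitatory and inhibitory domains coexist forever with positive probability if $s<0.49$, and with probability zero if $s>0.49$. In the first case, Proposition 1 and Theorem 2 describe the interiors of long domains for all time.

The value $s=0.9$ of [4] lies in the second range. If that network is enlarged sufficiently at its own ratio $R/N=40/1024$, its cohabitation is almost surely a transient.

## 7 Conclusions

Bistable plasticity can hold chimera-like domains and bumps on one LIF ring forever, for every coupling range and in exponentially many arrangements. In the states constructed here, the bumps are confined by collars of neurons that never fire. At large coupling range, permanent memory is decided by the ratio $s/h^2$, with critical value $1$.

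The results have limits. The parameters of Theorem 4 have widely separated scales and are far from those simulated in [4]. Its flanks are spatially disordered but locked to a subharmonic of the core, so they do not drift. At the simulated parameters we proved the separation into tonic and sparse domains, but not the incoherence of the tonic domain. We have not evaluated $c(d)$, so Theorem 5 does not decide stability at $N=1024$, $R=40$. The case $s=h^2$ and the optimality of the scale $R\sim\sqrt N$ also remain open.

## Appendix A: Simultaneous spikes are exceptional

**Lemma A.** *For fixed initial weights, the initial potentials that lead to two simultaneous spikes form a null set.*

*Proof.* Suppose that the first coincidence involves neurons $i$ and $j$ at time $t^*$. Suppose that it follows single spikes of $i_1,\dots,i_r$ at times $t_1<\dots<t_r$. There are countably many choices of these indices, so it suffices to treat one.

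Take as unknowns the $r+1$ times and the $N-2$ other coordinates of $v(t^*-)$. Solve the linear equation (1) backward from $t^*$. At each $t_l$, record $H_l=v_{i_l}(t_l+)$ and replace this coordinate by $\delta$. Then $H_1,\dots,H_r$ and $v(0)$ are smooth functions of the unknowns.

The function $H_l$ does not depend on $t_1,\dots,t_{l-1}$. On a true orbit, $H_l=1$ and $\partial H_l/\partial t_l=\dot v_{i_l}(t_l+)\le-\delta$. The $r$ constraints thus have an invertible triangular Jacobian. True orbits therefore lie in a manifold of dimension $N-1$, whose smooth image in $\mathbb R^N$ is null. ∎

## Appendix B: An almost exact derivative on the lattice

Write $Dz_i=z_{i+1}-z_i$, and let $\|\cdot\|$ be the maximum norm. We truncate the series of $\ln(1+D)$ at an order proportional to $R$. This device is borrowed from backward error analysis [18].

**Lemma B.** *For $d>1$ there is $M=M(d)\ge1$ with the following property. Let $R\ge20M$ and $r=\lfloor R/(20M)\rfloor$. For every equilibrium $y$ of Eq. (3) with $\|y\|\le1$, there is $z$ such that $\psi=Dz$ satisfies*

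$$\|z-y\|\le\tfrac1{38},\qquad\|\psi\|\le\tfrac1{19},\qquad\|d\bar\psi-g'(y)\psi\|\le16\cdot2^{-r}.$$

*Proof.* For any sequence $f$, the difference $D\bar f$ telescopes to four terms, so $\|D\bar f\|\le2\|f\|/R$. Differencing the equilibrium equation gives

$$\Gamma\,Dy=d\,D\bar y,\qquad \Gamma_i=d-1+y_i^2+y_iy_{i+1}+y_{i+1}^2\ge d-1 .$$

Apply $D^k$, using the Leibniz rule

$$D^k(f_1f_2)=\sum_j\binom kj (D^jf_1)\,(1+D)^jD^{k-j}f_2 .$$

The shift $1+D$ preserves the norm. The numbers $p_k=R^k\|D^ky\|/k!$ therefore satisfy $p_0\le1$ and

$$(d-1)(k+1)p_{k+1}\le2d\,p_k+3\sum_{j=1}^k\Big(\sum_{l=0}^jp_lp_{j-l}\Big)(k+1-j)\,p_{k+1-j}.$$

With equality, this is the recursion for the Taylor coefficients of the solution of

$$(d+2-3P^2)P'=2dP,\qquad P(0)=1 .$$

That solution is analytic near $0$ because $d>1$. By induction its coefficients bound the $p_k$. Hence $p_k\le M^k$ for some $M=M(d)\ge1$, and

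$$\|D^ky\|\le(kM/R)^k\le20^{-k}\qquad(1\le k\le r). \tag{15}$$

Put

$$\lambda(\zeta)=\sum_{k=1}^r\frac{(-1)^{k-1}}k\zeta^k,\qquad z=\sum_{k=0}^{r-1}\frac{(-1)^k}{k+1}D^ky,\qquad \psi=Dz=\lambda(D)y .$$

The first two bounds of the lemma follow from (15). Applying $\lambda(D)$ to the equilibrium equation gives

$$d\bar\psi-g'(y)\psi=\lambda(D)(y^3)-3y^2\lambda(D)y=\sum_{\mathbf k}G_{\mathbf k}\,(D^{k_1}y)(D^{k_2}y)(D^{k_3}y).$$

Here, because the shift is multiplicative, the $G_{\mathbf k}$ are the coefficients of the polynomial

$$G=\lambda\big((1+\zeta_1)(1+\zeta_2)(1+\zeta_3)-1\big)-\lambda(\zeta_1)-\lambda(\zeta_2)-\lambda(\zeta_3).$$

It has degree at most $r$ in each variable. It has no term of total degree at most $r$, because $\lambda(\zeta)=\ln(1+\zeta)+O(\zeta^{r+1})$. On the polydisc $|\zeta_j|\le1/5$,

$$|G|\le-\ln0.272-3\ln0.8<2.$$

Cauchy's estimate gives $|G_{\mathbf k}|\le2\cdot5^{|\mathbf k|}$. By (15), the norm of the sum is at most

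$$2\sum_{|\mathbf k|>r}4^{-|\mathbf k|}\le2\cdot2^{-r}\sum_{\mathbf k}2^{-|\mathbf k|}=16\cdot2^{-r}.\qquad∎$$
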